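\documentclass{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal{L}}

\title[A Cantor set of holes and critical bases]{A Cantor set of holes and critical bases for ternary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every alphabet $\{0,1,m\}$ with $1<m\le 2$, Steiner determined the critical base $\cL(m)$ above which uncountably many unique expansions use only the digits $0$ and~$1$.
His formula is expressed by products of three substitutions.
We give a short, self-contained proof of it.
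Every infinite sequence of these substitutions provides two bases that enclose $\cL(m)$, and the formula is obtained by locating a sign change of their difference on a Cantor set.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\beta>1$ and let $A$ be a finite set of real digits.
A sequence $u_1u_2\cdots\in A^\infty$ is a \emph{$\beta$-expansion} of its value
\[
\pi_\beta(u_1u_2\cdots)=\sum_{k\ge1}u_k\beta^{-k},
\]
and $U_\beta(A)$ denotes the set of sequences whose value has no other $\beta$-expansion over~$A$.
For $A=\{0,1\}$, this set acquires non-constant sequences when $\beta$ passes the golden ratio \cite{DK93}, and it becomes uncountable at the Komornik--Loreti constant \cite{GS01}.

An affine change of digits turns any three-letter alphabet into $\{0,1,m\}$ with $m\in(1,2]$, and we put $U_\beta(m)=U_\beta(\{0,1,m\})$.
The analogue of the golden ratio for these alphabets was found by Komornik, Lai and Pedicini \cite{KLP11}; see also \cite{BS17}.
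The analogue of the Komornik--Loreti constant is bounded above by
\[
\cL(m)=\inf\{\beta>1:\, U_\beta(m)\cap\{0,1\}^\infty\ \text{is uncountable}\}.
\]
Komornik and Pedicini \cite{KP17} computed this quantity on some intervals, and Steiner \cite{Ste20} computed it for all~$m$.
The purpose of this note is to simplify the proof of his result.

The statement involves the substitutions
\begin{align*}
L:\ &0\mapsto0, & M:\ &0\mapsto01, & R:\ &0\mapsto01,\\
&1\mapsto01, & &1\mapsto10, & &1\mapsto1.
\end{align*}
For a set $S$ of substitutions, $S^*$ is the set of finite products (compositions) of its elements, including the identity.
A bar denotes infinite repetition.
A sequence $\bs=(\sigma_n)_{n\ge1}\in\{L,M,R\}^\infty$ is \emph{primitive} if it ends neither with $\ol L$ nor with~$\ol R$.
Equivalently, for each $k$ some product $\sigma_k\cdots\sigma_n$ maps each letter to a word containing both letters.
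A \emph{limit word} of $\bs$ is a word $\bu\in\{0,1\}^\infty$ for which there are words $\bu^{(n)}$ with $\bu^{(1)}=\bu$ and $\bu^{(n)}=\sigma_n(\bu^{(n+1)})$ for all $n\ge1$.
Every primitive sequence has one, namely $\lim_n\sigma_1\cdots\sigma_n(\ol0)$.
The limit words of primitive sequences are the \emph{Thue--Morse--Sturmian words}; they form the set $\mathcal S_{\{L,M,R\}}$.

Let $O(\bu)$ be the set of \emph{suffixes} $u_ku_{k+1}\cdots$, $k\ge1$, of $\bu=u_1u_2\cdots$, and order words lexicographically.
If $\bu\in\{0,1\}^\infty$ contains at least two ones and $m\in(1,2]$, let $f_\bu(m)$ and $g_\bu(m)$ be the solutions $\beta$ of
\[
\beta\,\pi_\beta(\sup O(\bu))=m\qquad\text{and}\qquad(\beta-1)\big(1+\pi_\beta(\inf O(\bu))\big)=m
\]
respectively, and let $\mu_\bu\in(1,2]$ be the solution $m$ of $f_\bu(m)=g_\bu(m)$.
Lemma~\ref{l:fg} shows that these numbers are well defined.

\begin{theorem}[Steiner \cite{Ste20}]\label{t:main}
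Every $m\in(1,2]$ falls under one of the following cases, and
\[
\cL(m)=\begin{cases}
g_{\sigma(1\ol0)}(m)&\text{if }m\in[\mu_{\sigma(1\ol0)},\mu_{\sigma(01\ol0)}],\ \sigma\in\{L,M,R\}^*M,\\[.5ex]
f_{\sigma(0\ol1)}(m)&\text{if }m\in[\mu_{\sigma(10\ol1)},\mu_{\sigma(0\ol1)}],\ \sigma\in\{L,M,R\}^*M,\\[.5ex]
g_{0\ol1}(m)&\text{if }m\in[\mu_{0\ol1},2],\\[.5ex]
f_\bu(m)&\text{if }m=\mu_\bu,\ \bu\in\mathcal S_{\{L,M,R\}}.
\end{cases}
\]
For every $\beta>\cL(m)$, the set $\pi_\beta(U_\beta(m))$ has positive Hausdorff dimension.
\end{theorem}

For instance, the first case with $\sigma=M$ says that $\beta=\cL(m)$ satisfies $\beta-1+\frac1{\beta(\beta+1)}=m$ on an interval close to $[1.282,1.468]$.

Our proof rests on a single estimate.
To each $\bs\in\{L,M,R\}^\infty$, primitive or not, we attach a lexicographic hole $[\ba_\bs,\bb_\bs]$.
Its endpoints give two bases $F_\bs(m)$ and $G_\bs(m)$, which depend continuously on~$\bs$, and we show that
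\[
\cL(m)\ \text{lies between}\ F_\bs(m)\ \text{and}\ G_\bs(m)\quad\text{for all $\bs$ and all $m$}.
\]
Theorem~\ref{t:main} is then an intermediate value theorem on the Cantor set $\{L,M,R\}^\infty$.
The difference $F_\bs(m)-G_\bs(m)$ is negative at $\ol L$.
If it is not positive at~$\ol R$, then we are in the third case.
If it is, then it vanishes at a primitive sequence, which is the fourth case, or it changes sign across a gap of the Cantor set.
There are two kinds of gaps, and they give the first two cases, because one of the two bases is the same at both ends of a gap.

The proof in \cite{Ste20} computes the extremal suffixes of $\sigma(\bu)$ by several formulas, whose hypotheses require passing to a suitable suffix of~$\bu$.
It uses special families of words for the upper bounds, and it treats primitive sequences separately.
To cover all~$m$, it partitions two lexicographic intervals and transfers these partitions to bases.
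The combinatorics is also contained in the classification of all lexicographic holes by Labarca and Moreira \cite{LM06} and by Glendinning and Sidorov \cite{GS15}.
The simplest form of this classification that we know is due to Komornik, Steiner and Zou \cite{KSZ24}, who apply it to obtain an analogue of Theorem~\ref{t:main} for double base expansions.
We need none of these formulas, families, partitions or classifications.
Their place is taken by Lemma~\ref{l:key}, which consists of two short inductions that treat the three substitutions alike, and by the sign change argument above.

Several ingredients are borrowed.
The conjugate $\tilde L$ of $L$ used below, which makes all substitutions preserve first letters and provides limits along non-primitive sequences, is taken from \cite{KSZ24}.
The holes $[\ba_\bs,\bb_\bs]$ correspond to critical holes of \cite{LM06,GS15,KSZ24}.
Lemmas~\ref{l:U} and~\ref{l:fg} are variants of lemmas in \cite{BS17,Ste20}.
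Lemma~\ref{l:key} is a weak form of the extremal suffix formulas and of the desubstitution lemma of \cite{Ste20}, and the invariant interval in its proof is the usual one in the renormalisation of Lorenz maps; cf.~\cite{GS15}.
Our contribution is to show that this weak form suffices.
The only external result that we use is the dimension formula for self-similar sets.

\section{Proof of the main theorem}
Throughout, $m\in(1,2]$, and words are over $\{0,1\}$ unless stated otherwise.
We call an infinite word \emph{aperiodic} if it is not eventually periodic; all but countably many words are aperiodic.
The map $\pi_\beta$ is continuous on $\{0,1\}^\infty$, and it is non-decreasing when $\beta\ge2$.

We start with a criterion for uniqueness, in terms of the inequalities
\begin{align}
\pi_\beta(0\bv)&<\frac{m}{\beta^2},\label{e:0}\\
\pi_\beta(1\bv)&>\frac{m}{\beta(\beta-1)}.\label{e:1}
\end{align}

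\begin{lemma}\label{l:U}
Let $\beta>1$ and $\bu\in\{0,1\}^\infty$.
\begin{enumerate}
\item[(i)] If $\beta\ge2$ and \eqref{e:0}, \eqref{e:1} hold for all $\bv\in O(\bu)$, then $\bu\in U_\beta(m)$.
\item[(ii)] If $\beta\le1+m$ and $\bu\in U_\beta(m)$, then \eqref{e:0} holds for all $\bv\in O(\bu)$, and \eqref{e:1} holds whenever $1\bv\in O(\bu)$. Moreover, $\beta>2$ unless $\bu=\ol0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sequence over $\{0,1,m\}$ with first digit $d$ has its value in
\[
I_d=\Big[\frac d\beta,\ \frac d\beta+\frac m{\beta(\beta-1)}\Big].
\]
Inequality \eqref{e:0} means that $\pi_\beta(\bv)\notin I_m$, and \eqref{e:1} means that $\pi_\beta(1\bv)\notin I_0$.

(i) Suppose that $\pi_\beta(\bu)$ has a second expansion.
At the first position where it differs from~$\bu$, we find a suffix $\bw$ of $\bu$ with $\pi_\beta(\bw)\in I_d$, where $d$ is not the first digit of~$\bw$.
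Now \eqref{e:0} excludes $d=m$, and \eqref{e:1} excludes $d=0$.
If $d=1$, then $\bw$ starts with~$0$, and $\pi_\beta(\bw)<m/\beta^2\le1/\beta$ is again a contradiction.

(ii) For $\beta\le1+m$, the three intervals cover $[0,\frac m{\beta-1}]$, and $x\mapsto\beta x-d$ maps $I_d$ onto $[0,\frac m{\beta-1}]$.
By iteration, each point of $I_d$ has an expansion starting with~$d$.
As the suffixes of $\bu$ are also unique expansions, the two inequalities follow.
A suffix $1\bv$ thus satisfies $\frac m{\beta(\beta-1)}<\pi_\beta(1\bv)<\frac m\beta$, which forces $\beta>2$.
\end{proof}

For infinite words $\ba$ starting with $01$ and $\bb$ starting with~$1$, let
\[
F_\ba(m)=\inf\big\{\beta>1:\,\pi_\beta(\ba)<\tfrac m{\beta^2}\big\},\quad
G_\bb(m)=\inf\big\{\beta>1:\,\pi_\beta(\bb)>\tfrac m{\beta(\beta-1)}\big\}.
\]

\begin{lemma}\label{l:fg}\mbox{}
\begin{enumerate}
\item[(i)] For $\beta>1$, the sign of $\beta-F_\ba(m)$ is that of $\frac m{\beta^2}-\pi_\beta(\ba)$, and the sign of $\beta-G_\bb(m)$ is that of $\pi_\beta(\bb)-\frac m{\beta(\beta-1)}$.
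Both $F$ and $G$ are jointly continuous in the word and in~$m$, and $1<G_\bb(m)\le1+m$.
\item[(ii)] If $\bu$ contains at least two ones, then $f_\bu=F_{0\sup O(\bu)}$ and $g_\bu=G_{1\inf O(\bu)}$.
The number $\mu_\bu$ is well defined, and $f_\bu(m)-g_\bu(m)$ has the sign of $\mu_\bu-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\ba=01a_1a_2\cdots$ and $\bb=1b_1b_2\cdots$, the inequalities defining $F$ and $G$ read
\begin{equation}\label{e:series}
\sum_{k\ge1}a_k\beta^{-k}<m-1\qquad\text{and}\qquad\sum_{k\ge1}(m-b_k)\beta^{-k}<1.
\end{equation}
Both sums are continuous in $\beta$ and decrease strictly to~$0$, unless the first one vanishes identically.
This gives the signs.
Hence, for each $\beta>1$, the conditions $F<\beta$, $F>\beta$, $G<\beta$, $G>\beta$ are open in the word and in~$m$, which gives continuity.
The second sum tends to $\infty$ as $\beta\to1$ and is at most $1$ at $\beta=1+m$.

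(ii) Take $\ba=0\sup O(\bu)$ and $\bb=1\inf O(\bu)$.
The equations for $f_\bu$ and $g_\bu$ are the cases of equality in \eqref{e:series}.
Some $a_k$ equals~$1$, so the first sum is at least $1\ge m-1$ in the limit $\beta\to1$.
Thus the two equations have the unique solutions $F_\ba(m)$ and $G_\bb(m)$, the first strictly decreasing and the second strictly increasing in~$m$.
From \eqref{e:series} we also see that $f_\bu(m)\to\infty$ as $m\to1$ and that $f_\bu(2)\le2\le g_\bu(2)$.
So $f_\bu-g_\bu$ is continuous, strictly decreasing, and has a zero in $(1,2]$.
\end{proof}

We turn to the substitutions.
Let $\tilde L:\,0\mapsto0,\ 1\mapsto10$.
For $\sigma\in\{L,\tilde L,M,R\}^*$, regarded as a formal product, let $\tilde\sigma$ be obtained by replacing each factor $L$ with~$\tilde L$.
For a single factor $\varphi$ we then have
\[
\tilde\varphi(0)=0s,\quad\tilde\varphi(1)=1t,\qquad\text{where $s$ is $1$ or empty and $t$ is $0$ or empty.}
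\]
In particular, every $\tilde\sigma$ preserves first letters and is therefore strictly increasing on infinite words.
Since $L(\bu)=0\tilde L(\bu)$ for all infinite words~$\bu$, induction on the number of factors gives
\begin{equation}\label{e:suffix}
\tilde\sigma(\bv)\in O(\sigma(\bu))\quad\text{for all}\ \bv\in O(\bu).
\end{equation}

The next lemma is the heart of the proof.
It describes a hole that is avoided by a full shift on two blocks, and a slightly larger one that no aperiodic word avoids.

\begin{lemma}\label{l:key}
Let $\sigma\in\{L,\tilde L,M,R\}^*$.
\begin{enumerate}
\item[(i)] For all $\bu\in\{0,1\}^\infty$ and $\bw\in O(\sigma(\bu))$, we have $0\bw\le\tilde\sigma(0\ol1)$ and $1\bw\ge\tilde\sigma(1\ol0)$.
\item[(ii)] Every aperiodic word has a suffix in $[\tilde\sigma(01\ol0),\tilde\sigma(10\ol1)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for the identity; in (ii), take a suffix starting with~$01$.
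We assume them for $\sigma$ and prove them for $\varphi\sigma$, where $\varphi\in\{L,\tilde L,M,R\}$.

(i) A suffix $\bw$ of $\varphi\sigma(\bu)$ equals $t\tilde\varphi(\bv)$, $\tilde\varphi(\bv)$ or $s\tilde\varphi(\bv)$ for some suffix $\bv$ of $\sigma(\bu)$.
(For $\varphi=L$, use that $L(\bx)=t\tilde L(\bx)$.)
As $0\bx\le\bx\le1\bx$ for every~$\bx$, we have $t\tilde\varphi(\bv)\le\bw\le s\tilde\varphi(\bv)$.
Hence
\[
0\bw\le\tilde\varphi(0\bv)\le\tilde\varphi\tilde\sigma(0\ol1)\qquad\text{and}\qquad1\bw\ge\tilde\varphi(1\bv)\ge\tilde\varphi\tilde\sigma(1\ol0).
\]

(ii) Suppose that an aperiodic word $\bu$ has no suffix in $J=[\tilde\varphi\tilde\sigma(01\ol0),\tilde\varphi\tilde\sigma(10\ol1)]$.
The interval $W=[\tilde\varphi(\ol0),\tilde\varphi(\ol1)]$ satisfies
\[
W=\tilde\varphi(0)\,W\ \cup\ [\tilde\varphi(0\ol1),\tilde\varphi(1\ol0)]\ \cup\ \tilde\varphi(1)\,W,
\]
and the middle part is contained in~$J$.
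So every suffix of $\bu$ in $W$ consists of $\tilde\varphi(0)$ or $\tilde\varphi(1)$, followed by another suffix in~$W$.
By iteration, it is of the form $\tilde\varphi(\bv)$.
There is such a suffix: being aperiodic, $\bu$ contains $011$ or $100$, and words starting with these blocks lie in $[\ol{01},\ol{10}]\subseteq W$.
Now $\bv$ is aperiodic, so it has a suffix in $[\tilde\sigma(01\ol0),\tilde\sigma(10\ol1)]$.
The image of this suffix under $\tilde\varphi$ is a suffix of $\bu$ in~$J$, a contradiction.
\end{proof}

In both parts of the lemma, the left endpoint of the hole starts with $\tilde\sigma(01)$ and the right endpoint with $\tilde\sigma(10)$.
For each factor~$\varphi$, the word $01$ is a proper prefix of $\tilde\varphi(01)$, and $10$ is a proper prefix of $\tilde\varphi(10)$.
Therefore the two holes have a common limit along \emph{every} sequence $\bs\in\{L,M,R\}^\infty$.
Writing $\sigma_{[n]}=\sigma_1\cdots\sigma_n$, its endpoints are
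\[
\ba_\bs=\lim_{n\to\infty}\tilde\sigma_{[n]}(01),\qquad\bb_\bs=\lim_{n\to\infty}\tilde\sigma_{[n]}(10).
\]
Their first $n+2$ letters depend only on $\sigma_1,\ldots,\sigma_n$, so they are continuous in~$\bs$.
We abbreviate $F_\bs=F_{\ba_\bs}$ and $G_\bs=G_{\bb_\bs}$.

\begin{proposition}\label{p:between}
For all $m\in(1,2]$ and $\bs\in\{L,M,R\}^\infty$, we have
\[
\min\{F_\bs(m),G_\bs(m)\}\le\cL(m)\le\max\{F_\bs(m),G_\bs(m)\}.
\]
If $\beta$ exceeds the maximum, then $\pi_\beta(U_\beta(m))$ has positive Hausdorff dimension.
\end{proposition}

\begin{proof}
Let $\beta$ exceed the maximum, and assume for the moment that $\beta\ge2$.
By Lemma~\ref{l:fg}~(i) and the continuity of~$\pi_\beta$, the substitution $\rho=\tilde\sigma_{[n]}$ satisfies
\[
\pi_\beta(\rho(0\ol1))<\frac m{\beta^2}\qquad\text{and}\qquad\pi_\beta(\rho(1\ol0))>\frac m{\beta(\beta-1)}
\]
for large~$n$.
By Lemmas~\ref{l:key}~(i) and~\ref{l:U}~(i), the uncountable set $\rho(\{0,1\}^\infty)$ is contained in $U_\beta(m)$.
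For $\beta=2$, this would contradict Lemma~\ref{l:U}~(ii).
Hence the maximum is at least~$2$, the assumption $\beta\ge2$ always holds, and the upper bound is proved.
The set $\pi_\beta(\rho(\{0,1\}^\infty))$ is the union of two similar copies of itself, with ratios $r_i=\beta^{-|\rho(i)|}$, $i\in\{0,1\}$, where $|\cdot|$ denotes length.
The copies are disjoint, by uniqueness of the expansions.
The Hausdorff dimension of such a compact set is the solution $\delta>0$ of $r_0^\delta+r_1^\delta=1$; see \cite{Hut81}.

Now let $\beta>1$ be below the minimum, so that $\beta<1+m$.
Suppose that $U_\beta(m)$ contains an aperiodic word $\bu\in\{0,1\}^\infty$.
Then $\beta>2$ by Lemma~\ref{l:U}~(ii).
This time, $\rho=\tilde\sigma_{[n]}$ satisfies
\[
\pi_\beta(\rho(01\ol0))>\frac m{\beta^2}\qquad\text{and}\qquad\pi_\beta(\rho(10\ol1))<\frac m{\beta(\beta-1)}
\]
for large~$n$.
By Lemma~\ref{l:key}~(ii), $\bu$ has a suffix $\bw$ with $\frac m{\beta^2}<\pi_\beta(\bw)<\frac m{\beta(\beta-1)}$.
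Whether $\bw$ starts with $0$ or with~$1$, this contradicts Lemma~\ref{l:U}~(ii).
Thus $U_\beta(m)\cap\{0,1\}^\infty$ is countable.
\end{proof}

It remains to recognise the words of Theorem~\ref{t:main} and to choose~$\bs$.
Direct computation gives
\begin{equation}\label{e:identities}
\tilde L(01\ol0)=01\ol0,\quad R(10\ol1)=10\ol1,\quad\tilde L(10\ol1)=M(1\ol0),\quad R(01\ol0)=M(0\ol1),
\end{equation}
as well as $(\ba_{\ol L},\bb_{\ol L})=(01\ol0,1\ol0)$ and $(\ba_{\ol R},\bb_{\ol R})=(0\ol1,10\ol1)$.
For $\tau\in\{L,M,R\}^*$, we have $\ba_{\tau\bs}=\tilde\tau(\ba_\bs)$ and $\bb_{\tau\bs}=\tilde\tau(\bb_\bs)$.
So the last two identities in \eqref{e:identities} yield
\begin{equation}\label{e:gaps}
G_{\tau L\ol R}=G_{\tau M\ol L}\qquad\text{and}\qquad F_{\tau M\ol R}=F_{\tau R\ol L}.
\end{equation}
The two pairs of sequences in \eqref{e:gaps} are the ends of the gaps of $\{L,M,R\}^\infty$, ordered lexicographically with $L<M<R$.

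\begin{lemma}\label{l:words}
We have $f_\bu=F_\bs$ and $g_\bu=G_\bs$ when $\bu$ is a limit word of a primitive sequence~$\bs$, and also in each of the following cases, where $\tau\in\{L,M,R\}^*$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
\bu&\tau M(1\ol0)&\tau M(01\ol0)&\tau M(10\ol1)&\tau M(0\ol1)&0\ol1\\\hline
\bs&\tau L\ol R&\tau M\ol L&\tau M\ol R&\tau R\ol L&\ol R
\end{array}
\]
\end{lemma}

\begin{proof}
All these words contain infinitely many ones.
By Lemma~\ref{l:fg}~(ii), it suffices to show that $0\sup O(\bu)=\ba_\bs$ and $1\inf O(\bu)=\bb_\bs$.
This is clear for $\bu=0\ol1$.
In the other cases, we can write $\bu=\rho(\bv)$ for all large~$n$, where $\tilde\rho=\tilde\sigma_{[n]}$ and $\bv$ contains both $01$ and~$10$.
For a limit word, take $\rho=\sigma_{[n]}$ and $\bv=\bu^{(n+1)}$, which by primitivity is a concatenation of blocks containing both letters.
By \eqref{e:identities}, the first four words of the table are
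\[
\tau\tilde LR^k(10\ol1),\quad\tau M\tilde L^k(01\ol0),\quad\tau MR^k(10\ol1),\quad\tau R\tilde L^k(01\ol0)\qquad\text{for all }k\ge0.
\]

By \eqref{e:suffix}, $\bu$ has a suffix starting with $\tilde\rho(01)$.
Together with Lemma~\ref{l:key}~(i), this gives $\tilde\rho(01\ol0)\le0\sup O(\bu)\le\tilde\rho(0\ol1)$, so $0\sup O(\bu)$ starts with $\tilde\sigma_{[n]}(01)$.
In the same way, $\tilde\rho(1\ol0)\le1\inf O(\bu)\le\tilde\rho(10\ol1)$, so $1\inf O(\bu)$ starts with $\tilde\sigma_{[n]}(10)$.
Now let $n\to\infty$.
\end{proof}

For fixed~$m$, consider the continuous function
\[
D(\bs)=F_\bs(m)-G_\bs(m),\qquad\bs\in\{L,M,R\}^\infty.
\]

\begin{proposition}\label{p:cover}
For each $m\in(1,2]$, one of the following statements holds:
\begin{enumerate}
\item[(a)] $D(\tau L\ol R)\le0\le D(\tau M\ol L)$ for some $\tau\in\{L,M,R\}^*$;
\item[(b)] $D(\tau M\ol R)\le0\le D(\tau R\ol L)$ for some $\tau\in\{L,M,R\}^*$;
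\item[(c)] $D(\ol R)\le0$;
\item[(d)] $D(\bs)=0$ for some primitive~$\bs$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (a), (b) and (c) fail.
Call $\tau$ \emph{crossing} if $D(\tau\ol L)<0<D(\tau\ol R)$.
The empty product is crossing, because $F_{\ol L}(m)=1<G_{\ol L}(m)$ and (c) fails.

Let $\tau$ be crossing.
If $D(\tau L\ol R)>0$, then $\tau L$ is crossing.
Otherwise $D(\tau M\ol L)<0$, as (a) fails, and then $\tau M$ is crossing if $D(\tau M\ol R)>0$.
In the remaining case $D(\tau R\ol L)<0$, as (b) fails, and $\tau R$ is crossing.

We thus obtain a sequence $\bs$ with $D(\sigma_{[n]}\ol L)<0<D(\sigma_{[n]}\ol R)$ for all~$n$.
By continuity, $D(\bs)=0$.
As the inequalities are strict, $\bs$ is neither $\sigma_{[n]}\ol L$ nor $\sigma_{[n]}\ol R$ for any~$n$, so it is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\bu$ and $\bs$ are as in Lemma~\ref{l:words}, then $D(\bs)$ has the sign of $\mu_\bu-m$ by Lemma~\ref{l:fg}~(ii).
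Hence (a)--(d) are exactly the four cases of the theorem, with $\sigma=\tau M$, and Proposition~\ref{p:cover} shows that they cover $(1,2]$.

In cases (a), (b) and (d), Proposition~\ref{p:between} gives, respectively,
\begin{gather*}
G_{\tau M\ol L}(m)\le\cL(m)\le G_{\tau L\ol R}(m),\qquad
F_{\tau M\ol R}(m)\le\cL(m)\le F_{\tau R\ol L}(m),\\
\cL(m)=F_\bs(m).
\end{gather*}
By \eqref{e:gaps} and Lemma~\ref{l:words}, these are the stated formulas.

In case (c), Proposition~\ref{p:between} gives $\cL(m)\le G_{\ol R}(m)=g_{0\ol1}(m)$.
Conversely, suppose that $U_\beta(m)$ contains an aperiodic word over $\{0,1\}$, with $\beta\le1+m$.
This word has a suffix $\bw$ starting with~$10$.
By Lemma~\ref{l:U}~(ii), we have $\beta>2$ and $\pi_\beta(10\ol1)\ge\pi_\beta(\bw)>\frac m{\beta(\beta-1)}$, so $\beta>G_{\ol R}(m)$.
As $G_{\ol R}(m)\le1+m$, we get $\cL(m)\ge G_{\ol R}(m)$.

In each case, $\cL(m)$ equals the maximum in Proposition~\ref{p:between} for some sequence, namely $\tau L\ol R$, $\tau R\ol L$, $\ol R$ or~$\bs$.
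This proves the statement on the dimension.
\end{proof}

\section{Final remarks and open questions}
By Proposition~\ref{p:between} and the last paragraph of the proof, the four cases can be merged into the single formula
\[
\cL(m)=\min_{\bs\in\{L,M,R\}^\infty}\max\{F_\bs(m),G_\bs(m)\},\qquad1<m\le2.
\]

It is also shown in \cite{Ste20} that the intervals and points in Theorem~\ref{t:main} do not overlap.
We did not need this, but it is another consequence of Proposition~\ref{p:between}.
Let $\bs<\bs'$.
The last two identities in \eqref{e:identities}, together with $\tilde L(0\ol1)<M(01\ol0)$ and $M(10\ol1)<R(1\ol0)$, give $\ba_\bs\le\ba_{\bs'}$ and $\bb_\bs\le\bb_{\bs'}$, with at least one strict inequality.
Suppose that $D(\bs)\ge0\ge D(\bs')$, and let $\beta=\cL(m)\ge2$.
Then $F_{\bs'}(m)\le\beta\le F_\bs(m)$ and $G_\bs(m)\le\beta\le G_{\bs'}(m)$, hence $\pi_\beta(\ba_{\bs'})\le\pi_\beta(\ba_\bs)$ and $\pi_\beta(\bb_{\bs'})\le\pi_\beta(\bb_\bs)$.
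This is impossible: since $\bs'\ne\ol L$, the words $\ba_{\bs'}$ and $\bb_{\bs'}$ contain infinitely many ones, so their values exceed those of all smaller words.
Thus the numbers $\mu_\bu$ increase strictly with the sequence $\bs$ that Lemma~\ref{l:words} attaches to~$\bu$, and the intervals in the first two cases correspond to distinct gaps.

Our argument gives no information on the size of $\{\mu_\bu:\,\bu\in\mathcal S_{\{L,M,R\}}\}$.
Does this set have Hausdorff dimension zero?
The analogous statement for double base expansions is conjectured in \cite{KSZ24}.

Finally, the restriction to the digits $0$ and $1$ enters through Lemma~\ref{l:U}, where the two overlaps $I_0\cap I_1$ and $I_1\cap I_m$ are replaced by the single hole $[\frac m{\beta^2},\frac m{\beta(\beta-1)}]$.
This reduction is not available when all three digits occur.
Is there a compact family of pairs of holes that encloses the threshold for the uncountability of $U_\beta(m)$, in the manner of Proposition~\ref{p:between}?

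\begin{thebibliography}{KLP11}

\bibitem[BS17]{BS17}
S.~Baker and W.~Steiner, \emph{On the regularity of the generalised golden ratio function}, Bull. Lond. Math. Soc. \textbf{49} (2017), no.~1, 58--70.

\bibitem[DK93]{DK93}
Z.~Dar\'oczy and I.~K\'atai, \emph{Univoque sequences}, Publ. Math. Debrecen \textbf{42} (1993), no.~3-4, 397--407.

\bibitem[GS01]{GS01}
P.~Glendinning and N.~Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. \textbf{8} (2001), no.~4, 535--543.

\bibitem[GS15]{GS15}
P.~Glendinning and N.~Sidorov, \emph{The doubling map with asymmetrical holes}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1208--1228; arXiv:1302.2486.

\bibitem[Hut81]{Hut81}
J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), no.~5, 713--747.

\bibitem[KLP11]{KLP11}
V.~Komornik, A.~C. Lai, and M.~Pedicini, \emph{Generalized golden ratios of ternary alphabets}, J. Eur. Math. Soc. \textbf{13} (2011), no.~4, 1113--1146.

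\bibitem[KP17]{KP17}
V.~Komornik and M.~Pedicini, \emph{Critical bases for ternary alphabets}, Acta Math. Hungar. \textbf{152} (2017), no.~1, 25--57.

\bibitem[KSZ24]{KSZ24}
V.~Komornik, W.~Steiner, and Y.~Zou, \emph{Unique double base expansions}, Monatsh. Math. \textbf{204} (2024); arXiv:2209.02373.

\bibitem[LM06]{LM06}
R.~Labarca and C.~G. Moreira, \emph{Essential dynamics for Lorenz maps on the real line and the lexicographical world}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 683--694.

\bibitem[Ste20]{Ste20}
W.~Steiner, \emph{Thue--Morse--Sturmian words and critical bases for ternary alphabets}, Bull. Soc. Math. France \textbf{148} (2020); arXiv:1902.07078.

\end{thebibliography}
\end{document}
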